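\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Divergence of High Order Difference Schemes\\ Behind a Weak Shock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Runge--Kutta difference schemes of order at least three, with a linear
dissipation of order $2m$. For every such scheme we construct a strictly
hyperbolic $2\times2$ system, and solutions with a single arbitrarily weak Lax
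shock, for which the order of convergence in $L^1$ is exactly $1/(2m)$. The
lower bound holds in a region where the solution is smooth, contrary to the
expected first order accuracy behind a shock. For a $4\times4$ system and generic
smooth data in the two added components, the numerical solutions grow faster
than any power of the number of time steps, along a subsequence of meshes. Thus
Strang's convergence theorem does not extend to shocks, however weak.
\end{abstract}

\section{Introduction}
Let a strictly hyperbolic system
\begin{equation}\label{syst}
 \mathbf u_t+F(\mathbf u)_x=0
\end{equation}
be approximated by a conservative difference scheme on a uniform mesh of size
$h$. While the solution is smooth, consistency and linearized stability imply
convergence at the formal order of accuracy. This is the theorem of Strang
\cite{Strang}. Two basic questions arise when the solution contains one weak
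Lax shock and the scheme has high order. Does the scheme still converge? If it
does, how accurate is it away from the shock?

The accepted answer to the second question is that the accuracy drops to first
order in the region reached by characteristics which have crossed the shock. This
rests on computations, matched asymptotics and the analysis of steady layers,
see Casper and Carpenter \cite{CC}, Engquist and Sj\"ogreen \cite{ES}, and
Efraimsson and Kreiss \cite{EK}. Work on the first question has centered on
discrete shock profiles. For first order schemes, weak profiles are stable at
rational and at Diophantine speeds \cite{LX}, \cite{LY}. Michelson constructed
weak profiles for third order schemes \cite{M84}. He also proved that weak
\emph{standing} profiles of systems are stable for dissipative schemes of odd
order, under a hypothesis on a scalar model which is known for orders one and
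three \cite{M02}. Recent results on standing profiles of arbitrary strength are
in \cite{Coe}, \cite{CF}. To our knowledge, neither question has been decided for
high order schemes and moving shocks of systems.

It is well known from computations that slow shocks shed oscillations
\cite{Rob}, \cite{AR}. The closest rigorous result is due to Bressan, Jenssen
and Baiti \cite{BJB}. For the first order Godunov scheme, they showed that a
shock with a specially tuned, nearly rational speed makes the total variation
grow like the logarithm of the number of steps. Their example does not
contradict convergence. Here we prove that, for high order schemes,
{\sl first order accuracy fails, and convergence itself can fail}. No tuning of
the shock path is needed.

We normalize the flux so that $\Delta t=\Delta x=h$. The schemes under
consideration perform one unit step of an explicit Runge--Kutta method, of order
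at least three, on the lattice equations
\begin{equation}\label{scheme}
 \dot{\mathbf u}=-DF(\mathbf u)-H\mathbf u .
\end{equation}
Here $D$ and $H$ are real scalar difference operators with constant coefficients
and finite stencils, $D$ is antisymmetric and $H$ is symmetric. Their symbols
satisfy
\[
 D(\xi)=i\xi+O(\xi^5),\qquad H(\xi)=\beta\xi^{2\mu}+O(\xi^{2\mu+2}),
 \qquad \beta>0,\quad \mu\ge2,
\]
with $H(\xi)>0$ for $0<|\xi|\le\pi$. If $R$ is the stability polynomial of the
Runge--Kutta method, the amplification factor at speed $s$ is
\begin{equation}\label{amp}
 G_s(\xi)=R\big(-sD(\xi)-H(\xi)\big)=e^{-is\xi}+O(\xi^4).
\end{equation}

\noindent{\bf Assumption (D).} {\em One has $|G_0(\xi)|<1$ for $0<|\xi|\le\pi$.
There are $\Lambda>0$ and an integer $m$ such that, for each
$0<|s|\le2\Lambda$, the function $1-|G_s(\xi)|$ lies between two positive
multiples of $\xi^{2m}$ on $[-\pi,\pi]$.}

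\medskip\noindent
This is dissipativity of order $2m$ under a CFL condition. By \eqref{amp},
$m\ge2$. The class includes central schemes with a high order artificial
viscosity. It also includes the upwind-biased schemes of odd order $p\ge3$ with
global Lax--Friedrichs splitting, a time integrator of order at least $p$ and a
small Courant number. For these, $2m=p+1$.

Put $\lambda=\Lambda/2$. Our first system has the triangular form used in
\cite{BJB},
\begin{equation}\label{uv}
 u_t+f(u)_x=0,\qquad v_t+\big(\lambda v+g(u)\big)_x=0 .
\end{equation}
The second is obtained by adding the equations
\begin{equation}\label{ab}
 a_t+(\Lambda a+vb)_x=0,\qquad b_t+(va-\Lambda b)_x=0 .
\end{equation}
The characteristic speeds are $f'(u)$, $\lambda$ and $\pm\sqrt{\Lambda^2+v^2}$.
We take $f$ even and convex with $|f'|\le\lambda/2$, so they are distinct. The
initial data consist of a standing shock and a smooth wave approaching it:
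\begin{equation}\label{data}
 u(0,x)=-\delta\sgn x+\vp(x),\qquad v(0,x)=0,\qquad
 0\not\equiv\vp\in C_c^\infty\big(\,]0,\infty[\,\big).
\end{equation}
The wave reaches the shock at time $t_0=\min(\operatorname{supp}\vp)/f'(\delta)$.
The function $g$ will vanish near $\pm\delta$. Hence, for small $\vp$, the exact
solution has one Lax shock in $u$, while $v\equiv0$ and $a,b$ are simply
translated. The computation starts from the scheme's own standing shock:
\begin{equation}\label{ddata}
 u^0_j=U(j)+\vp(hj),\qquad v^0_j=V_j,\qquad (a^0_j,b^0_j)=(a_0,b_0)(hj).
\end{equation}
Here $(U(j),V_j)$ is a fixed point of the scheme for \eqref{uv}, independent of
$h$, which tends exponentially to $(\mp\delta,0)$ as $j\to\pm\infty$. The initial
$L^1$ error is thus $O(h)$. A subscript $h$ denotes the piecewise constant
interpolant of the numerical solution.

\begin{theorem}\label{T1}
For every scheme satisfying {\rm(D)} there are $C^\infty$ functions $f,g$ as
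above and a sequence of strengths $\delta\to0$, each with a standing profile
$(U,V)$, for which the following holds. Fix one such $\delta$ and a time $T>0$.
Let $\vp$ be any function as in \eqref{data}, sufficiently small in $C^1$, with
$t_0<T$. Then, for every $\ve>0$ and all small $h$,
\begin{equation}\label{rate}
 c_\ve\,h^{\frac1{2m}+\ve}\ \le\ \big\|(u_h-u,\,v_h-v)(T)\big\|_{L^1}\ \le\
 C\,h^{\frac1{2m}} .
\end{equation}
The lower bound holds on any fixed neighborhood of the point
$x_0=\lambda(T-t_0)$, near which the solution is smooth. On that neighborhood one
also has $\sup|v_h(T)-v(T)|\ge c\,h^{1/(2m)}$.
\end{theorem}

\begin{theorem}\label{T2}
The functions $f,g$ in Theorem \ref{T1} can be chosen so that, for the same
$\delta,T,\vp$ and any sequence $h_k\to0$, the following holds for
\eqref{uv}--\eqref{ab}. For all $(a_0,b_0)$ in a dense $G_\delta$ subset of the
Schwartz space,
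\[
 \limsup_{k\to\infty}\ h_k^{M}\,
 \big\|(a_{h_k},b_{h_k})\big\|_{L^1([0,T]\times[-1,1])}=\infty
 \qquad\hbox{for every }M .
\]
\end{theorem}

For instance, on \eqref{uv} the upwind-biased schemes of order $3$, $5$, $7$
described above converge with order $1/4$, $1/6$, $1/8$. In Theorem \ref{T2} the
data can have arbitrarily small total variation, so they lie in the class where
vanishing viscosity approximations converge \cite{BB}.

Section \ref{model} explains the mechanism on a model. Standing layers are
constructed in Section \ref{standing} and set in motion in Section \ref{moving}.
The two theorems are proved in Sections \ref{error} and \ref{growth}, and their
scope is discussed in Section \ref{remarks}. The appendix provides a stable
profile for a scalar equation with viscosity of any even order.

\section{A transport equation with an oscillating source}\label{model}
This section is heuristic and is not used in the proofs. Measure time and
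distance in mesh units. When a numerical shock is centered at $X$, the sum
$\sum_jg(u_j)$ is a $1$-periodic function of $X$, as observed by Serre
\cite{Serre}. If the shock has a small speed $\sigma$, a model for the second
component is therefore
\[
 v_t+\lambda v_x+(-\partial_x^2)^mv
 =-\cos(2\pi\sigma t)\,\partial_x\delta_{x=\sigma t}.
\]
The source emits a wave whose amplitude and wave number are both of order
$\sigma$. This wave lives for a time $\sigma^{-2m}$, so it survives $1/h$ steps
when $\sigma=h^{1/(2m)}$. A shock which starts from rest passes through all small
speeds. This accounts for \eqref{rate}.

A wave of slope $\sigma^2$ couples two resonant modes of \eqref{ab} and amplifies
them at a rate of order $\sigma^2$. This is a three-wave interaction \cite{MR}, of
the kind used by Joly, M\'etivier and Rauch \cite{JMR} to amplify the variation of
exact solutions. The gain over the lifetime of the wave is
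$\exp(c\,\sigma^{2-2m})$. It stays bounded as $\sigma\to0$ if $m=1$, and is
unbounded if $m\ge2$.

\section{Standing shock layers}\label{standing}
Write $(\nabla w)_j=w_j-w_{j-1}$ and $D=\nabla\tilde D$, so that $\tilde D(0)=1$.
We use integrated variables, as in \cite{Good}. If $u=\nabla W$, the scalar scheme
is obtained by applying the Runge--Kutta method to
\begin{equation}\label{pot}
 \dot W=-\tilde Df(\nabla W)-HW .
\end{equation}
One step has the form $W\mapsto W-\cF(\nabla W)$, where $\cF$ is the numerical flux.

\subsection{Existence and stability}
The following lemma is proved in the appendix.

\begin{lemma}\label{cont}
There is a smooth even convex function $f_*$, vanishing near $0$ and affine with
positive slope on $[1/2,\infty[\,$, with the following properties. The equation
\[
 (-1)^{\mu+1}P^{(2\mu-1)}=f_*(P)-f_*(1)
\]
has an odd solution which vanishes only at $0$, has $P'(0)<0$, and tends
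exponentially to $\mp1$ at $\pm\infty$. Moreover, for $\re s\ge0$, the equation
\begin{equation}\label{eig}
 sw+f_*'(P)w'+(-\partial_x^2)^\mu w=0
\end{equation}
has no nonzero exponentially decaying solution in $H^\mu(\R)$.
\end{lemma}

Put $P_*=\|P\|_\infty+1$. Fix $\iota\in\,]0,1/4]$ so small that $\{|P|\le4\iota\}$
is a compact interval on which $P'<0$, and let $I=[\iota,2\iota]$.

\begin{lemma}\label{profile}
Let $\omega>0$ be small. Let $f$ be smooth and even, with $f(\pm1)=0$ and
\begin{equation}\label{close}
 \big\|(\beta\omega^{2\mu-1})^{-1}f'-f_*'\big\|_{C^2([-P_*,P_*])}\le\omega .
\end{equation}
Then there are $\alpha>0$ and a smooth function $\Psi$, such that $\Psi(y)+|y|$
and its derivatives are $O(e^{-2\alpha|y|})$ at infinity, with the following
properties. Set $U(y)=\Psi(y)-\Psi(y-1)$.
\begin{itemize}
\item[(i)] For every $X\in\R$, the sequence $\Psi(j-X)$ is an equilibrium of
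\eqref{pot}.
\item[(ii)] Let $L_Xw=-\tilde D\big(f'(U(\cdot-X))\nabla w\big)-Hw$ and
$\|w\|_X=\|e^{\alpha|j-X|}w_j\|_{\ell^2}$. There is an integer $l_0$ such that
$\|R(L_X)^{l_0}\|_X\le1/4$ for all $X$.
\item[(iii)] One has $|U|<P_*-1/2$, and $U^{-1}(I)$ is an interval of length
greater than $1$ on which $U'<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\nabla_\omega=\nabla/\omega$ and $H_\omega=H/(\beta\omega^{2\mu})$. We use
the norms $|w|_0^2=\omega\sum|w_j|^2$ and
$|w|_\mu^2=|w|_0^2+|\nabla_\omega^\mu w|_0^2$. Let $\Psi_0$ be the primitive of
$P(\omega y)$ with $\Psi_0(y)+|y|\to0$ at both ends. Set
\[
 U_0=\nabla\Psi_0(\cdot-X),\qquad L=-\tilde Df_*'(U_0)\nabla_\omega-H_\omega,
 \qquad\varrho_j=\cosh\big(\alpha_0\omega(j-X)\big).
\]
For $\alpha_0$ small, and then $\omega$ small, the sequence $z=\varrho w$ satisfies
\begin{equation}\label{garding}
 \re\langle z,\varrho Lw\rangle\le-c|z|_\mu^2
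 +C\big|\mathbf 1_{\omega|j-X|\le C}\,z\big|_0^2,\qquad
 |\langle z,\varrho Lw\rangle|\le C|z|_\mu^2 .
\end{equation}
Indeed, $H(\xi)/|1-e^{-i\xi}|^{2\mu}$ is a positive trigonometric polynomial.
Summing by parts $\mu$ times and interpolating, we see that $H_\omega$ contributes
at most $-c|\nabla_\omega^\mu z|_0^2+C\alpha_0^{2\mu}|z|_0^2$. With
$x=\omega(j-X)$, the convection term contributes the quadratic form of the
multiplier
\[
 \tfrac12\big(f_*'(P)\big)'(x)+\alpha_0f_*'(P(x))\tanh(\alpha_0x),
\]
which tends to $-\alpha_0f_*'(1)$ at infinity. The remaining terms are
$O(\omega)|z|_\mu^2$.

We claim that, uniformly in $X$ and in small $\omega$,
\begin{equation}\label{resolv}
 |\varrho w|_\mu\le C\,|\varrho(s-L)w|_0\qquad\hbox{for }\re s\ge0 .
\end{equation}
Otherwise there is a sequence $\omega\to0$ with $|\varrho w|_\mu=1$ and
$|\varrho(s-L)w|_0\to0$. By \eqref{garding}, a fixed part of the norm stays in
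$|x|\le C$, and $s$ is bounded. Interpolants of $w$ then have a nonzero weak limit
in weighted $H^\mu$ which solves \eqref{eig}, a contradiction. Since $s-L$ is
invertible for large $s$, \eqref{resolv} shows that it is invertible for all
$\re s\ge0$.

We look for an equilibrium $\Psi_0(\cdot-X)+w/\omega$. The equation is
$Lw=r+\tilde D\mathcal N(\nabla_\omega w)$. By Taylor's formula and \eqref{close},
$|\varrho r|_0=O(\omega)$ and $|\varrho\,\partial_Xr|_0=O(\omega^2)$. The function
$\mathcal N$ vanishes at $0$ and has Lipschitz constant
$O(\omega+\|\nabla_\omega w\|_\infty)$. Since $\mu\ge2$, we have
$\|\nabla_\omega w\|_\infty\le C|\varrho w|_\mu$. The contraction principle gives
a unique small solution, smooth in $X$, with $|\varrho w|_\mu=O(\omega)$ and
$|\varrho\,\partial_Xw|_\mu=O(\omega^2)$. By uniqueness, $w_j$ depends only on
$j-X$. This defines $\Psi$, and
\[
 U(y)=P(\omega y)+O(\omega),\qquad U'(y)=\omega P'(\omega y)+O(\omega^2).
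\]
Hence (i) and (iii) hold. We take $\alpha=\alpha_0\omega$. The stated decay follows
by running the construction also with $2\alpha_0$.

The operator $(\beta\omega^{2\mu})^{-1}L_X$ differs from $L$ by
$O(\omega)\nabla_\omega$, so it also satisfies \eqref{garding} and \eqref{resolv}.
Its spectrum therefore lies in $\{\re s\le-c\}\cap\{\re s\le C-c|s|\}$. Thus the
spectrum of $L_X$ avoids $0$ and lies in a sector $\{\re s\le-c'|s|\}$ independent
of $\omega$. It also lies within $O(\omega)$ of $[-\max H,0]$, because
$\varrho L_X\varrho^{-1}+H=O(\omega)$ on $\ell^2$. Near the origin, $|R|<1$ in the
punctured sector since $R(s)=1+s+O(s^2)$. Near the rest of the segment, $|R|<1$ by
(D). So $R(L_X)$ has spectral radius less than one. Periodicity in $X$ and
compactness give (ii).
\end{proof}

\subsection{Choice of the fluxes}
Let $\delta_i$, $i\ge1$, be a geometric sequence whose ratio $r$ is so small that
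$rP_*<\iota$ and $f_*=0$ on $[-rP_*,rP_*]$. Define
\[
 f(u)=\sum_i\beta\omega_i^{2\mu-1}\delta_i\,f_*(u/\delta_i).
\]
On $[-\delta_iP_*,\delta_iP_*]$ the terms of index less than $i$ vanish. Let
$\omega_i\to0$ fast enough. Then $f$ is smooth, even and convex, is affine near
each $\pm\delta_i$, and satisfies $|f'|\le\lambda/2$. Moreover
$(f(\delta_iu)-f(\delta_i))/\delta_i$ satisfies \eqref{close} with
$\omega=\omega_i$. We obtain profiles $U_i$ joining $\delta_i$ to $-\delta_i$.

As in \cite{BJB}, we arrange that $g$ acts only on states inside the layer. Put
$Y_i[g](X)=\sum_jg(U_i(j-X))$. By (iii), there is a smooth $\chi_i$ supported in
the interior of $U_i^{-1}(\delta_iI)$ with $\sum_j\chi_i(j-X)=1$. For any smooth
$1$-periodic $Y$, the formula $g(U_i(y))=\chi_i(y)Y(-y)$ defines a smooth function
supported in $\delta_iI$. It satisfies $Y_i[g]=Y$, and $Y_{i'}[g]=0$ for $i'>i$.
Applying this successively with $i=l,l-1,\dots,1$, we find $g_l$ supported in
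$\bigcup_{i\le l}\delta_iI$ with $Y_l[g_l]=\cos2\pi X$ and $Y_i[g_l]=0$ for
$i\ne l$. Let $g=\sum\eta_lg_l$, where $\eta_l>0$ tends to zero so fast that $g$ is
smooth.

From now on we fix $i$ and rescale $u$, so that $\delta=1$ and $f(\pm1)=0$. Then
$g$ vanishes near $\pm1$, and
\begin{equation}\label{Y}
 \sum_jg\big(U(j-X)\big)=\eta\cos2\pi X,\qquad\eta>0 .
\end{equation}
In Section \ref{growth} we shall need $\bar g=\sup_{|u|\le P_*}|g(u)|$ to be below
a threshold which depends only on the scheme, on $f$ and on $i$. Since
$\bar g\le\sum_{l\ge i}\eta_l\|g_l\|_\infty$, this can be arranged for all $i$ at once.

\section{A slowly moving layer}\label{moving}
Let $-1+q$ be the smooth solution of the scalar equation with data $-1+\vp$, and
let $Q(t,x)=\int_{-\infty}^xq$. By conservation, the shock curve $x=\gamma(t)$ is
determined by
\[
 2\gamma=Q(t,\gamma),\qquad\hbox{so that}\qquad
 \dot\gamma=-\frac{f(-1+q)}{2-q}\bigg|_{x=\gamma}.
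\]
Thus $\gamma$ is smooth, and $|\dot\gamma|$ is comparable to $|q(t,\gamma)|$. The
speed vanishes for $t\le t_0$, but not identically on any interval $[t_0,t_1]$ with
$t_1>t_0$. For small $\theta>0$, let $t_\theta$ be the first time when
$|\dot\gamma|=\theta$, and let $n_\theta=\lfloor t_\theta/h\rfloor$. Then
$t_\theta\to t_0$ as $\theta\to0$. Interpolating between $\dot\gamma$ and a high
derivative, we get for every $\ve>0$ and small $\theta$
\begin{equation}\label{flat}
 |\ddot\gamma|\le C_\ve\theta^{1-\ve}\ \hbox{ on }[0,t_\theta],\qquad
 \theta/2\le|\dot\gamma|\le\theta\ \hbox{ on }
 I_\theta=[t_\theta-\theta^{2\ve},t_\theta].
\end{equation}

Let $-1+q^n_j$ be the numerical solution with data $-1+\vp(hj)$, and put
$Q^n_j=\sum_{i\le j}q^n_i$. Since $f$ is affine near $-1$, the sequence $q^n$
solves a stable linear scheme with constant coefficients. By the Fourier transform
and the Euler--Maclaurin formula, for any prescribed $K$,
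\begin{equation}\label{outer}
 hQ^n_j=Q_h(nh,jh)+O(h^K),\qquad Q_h=Q+hQ_1+\dots+h^{K-1}Q_{K-1}.
\end{equation}
The coefficients are smooth, have bounded derivatives, and vanish to the left of
the incoming wave. We fix $K$ large enough for the finitely many differences used
below. Define $\gamma_h$ by $2\gamma_h=Q_h(t,\gamma_h)$, so that
$\gamma_h-\gamma=O(h)$ in every $C^k$. Put $X(n)=X^n=\gamma_h(nh)/h$.

Fix a smooth nondecreasing $\chi$, equal to $0$ on $]-\infty,0]$ and to $1$ on
$[1,\infty[\,$. Our approximate solution of the integrated scheme is
\[
 \bar W^n_j=\Psi(j-X^n)+X^n+\chi(j-X^n)\,(Q^n_j-2X^n),\qquad
 \bar u^n=\nabla\bar W^n .
\]
Notice that $\bar u^0=u^0$. We write $\Delta$ for the forward difference in $n$.

\begin{lemma}\label{layer}
If $\vp$ and $h$ are small, then $u^n=\bar u^n+\nabla w^n$ for $nh\le T$, where
\begin{equation}\label{wbound}
 \|w^n\|_{X^n}\le C\Big(h+\max_{t\le nh}|\dot\gamma(t)|\Big).
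\end{equation}
If $h\le\theta^2$, $k\ge1$ and $n+k\le n_\theta$, then
$\|\Delta^ku^n\|_\infty\le C_k\theta^k$.
\end{lemma}

\begin{proof}
Put $y=j-X^n$ and $s_n=h+|\dot\gamma(nh)|$. Then $|q^n_j|\le C(s_n+h|y|)$. For
bounded $y$, the quantity $Q^n_j-2X^n$ and its time difference are $O(s_n)$.
Consider the residual $r^n=\Delta\bar W^n+\cF(\bar u^n)$. Since
$\cF(U(\cdot-X))=0$, it is $O(s_n)$ for bounded $y$. Farther to the left it equals
$\Delta(\Psi(y)-y)$. Farther to the right we use that $Q^n_j-j$ is an exact
solution, and find
\[
 r^n=\Delta\big(\Psi(y)+y\big)+\cF(U+q^n)-\cF(-1+q^n).
\]
The last difference vanishes if $q^n=0$ or if $U=-1$ on the stencil. It is
therefore $O\big((s_n+h|y|)e^{-2\alpha|y|}\big)$. Hence $\|r^n\|_{X^n}\le Cs_n$.

The correction satisfies $w^0=0$ and
\begin{equation}\label{weq}
 w^{n+1}=w^n-\cF(\bar u^n+\nabla w^n)+\cF(\bar u^n)-r^n .
\end{equation}
At an equilibrium, the derivative of the Runge--Kutta map is $R(L_X)$. During $l_0$
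consecutive steps, the derivative of the right side of \eqref{weq} differs from a
fixed $R(L_X)$ by $O(\|\vp\|_\infty+h+\|w\|_X)$. The weights change by a factor
close to one. By Lemma \ref{profile}(ii), $l_0$ steps contract a small ball with
Lipschitz constant at most $1/2$. Induction gives \eqref{wbound}.

For $n\le n_\theta$ we have $X'=O(\theta)$, and $X^{(k)}=O(h^{k-1})=O(\theta^k)$
for $k\ge2$. Together with \eqref{outer} and the above formulas, this yields
$\|\Delta^k\bar u^n\|_\infty+\|\Delta^kr^n\|_{X^n}\le C_k\theta^k$. Apply
$\Delta^k$ to \eqref{weq} and use induction on $k$. Then $\Delta^kw$ satisfies a
linear recursion with the same contraction property, and with a forcing term
$O(\theta^k)$. Its initial value is exponentially small in $1/h$. Hence
$\|\Delta^kw^n\|_{X^n}\le C_k\theta^k$.
\end{proof}

In particular $\|u_h(T)-u(T)\|_{L^1}=O(h)$. With $G=G_\lambda$, the scheme for the
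second component reads
\begin{equation}\label{veq}
 v^{n+1}=Gv^n-\nabla S^n,\qquad S^n=\sum_lC_l\,g(u^{n,l}).
\end{equation}
Here $u^{n,l}$ are the stage values. The $C_l$ are difference operators with
constant coefficients, whose symbols at $\xi=0$ are the Runge--Kutta weights. By
Lemma \ref{layer},
\begin{equation}\label{S1}
 |S^n_j|\le C\bar g,\qquad S^n_j=0\ \hbox{ for }|j-X^n|>C .
\end{equation}
If $h\le\theta^2$, then up to time $n_\theta$ the stage values near the layer equal
$U(j-X^n)+O(\theta)$. So \eqref{Y} gives
\begin{equation}\label{S2}
 \sum_jS^n_j=\eta\cos2\pi X^n+O(\theta),\qquad|\Delta^kS^n_j|\le C_k\theta^k .
\end{equation}
By finite propagation, $S^n=S^0$ for $n\le c/h$, and $S^0$ depends only on $U$. The
multiplier $m_0(\xi)=(1-e^{-i\xi})/(1-G(\xi))$ is analytic on the circle. We define
$V=-m_0S^0$. This sequence decays exponentially, and $(U,V)$ is a fixed point of the
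scheme.

\section{Estimates on the error}\label{error}
We now prove Theorem \ref{T1}. Let $N=\lfloor T/h\rfloor$. By \eqref{veq},
\begin{equation}\label{duh}
 v^N=G^NV-\sum_{n<N}G^{N-1-n}\nabla S^n .
\end{equation}
Near $\xi=0$ write $G=e^{-r-i\Omega}$. The functions $r,\Omega$ are real and
analytic, $r$ is comparable to $\xi^{2m}$, and $\Omega=\lambda\xi+O(\xi^4)$.

\begin{lemma}\label{upper}
One has $\|v^n\|_{\ell^2}\le Ch^{-1/2+1/(2m)}$ for $n\le N$.
\end{lemma}

\begin{proof}
We treat $n=N$, the other cases being identical. Group the terms in \eqref{duh}
according to $M\le l=N-1-n<2M$, with $M$ dyadic. By \eqref{S1}, the scalar product
of the terms with indices $l,l'$ is a bounded combination of integrals
\[
 \int_{-\pi}^\pi|1-e^{-i\xi}|^2\,G^l\,\overline G^{\,l'}e^{i\xi d}\,d\xi,
 \qquad|d|\le C+\tfrac\lambda2|l-l'| .
\]
Outside a small neighborhood of $0$ the integrand is exponentially small in $M$.
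Inside it, the phase has derivative at least $c|l-l'|$ in modulus once $|l-l'|$ is
large. For $k\le2$, the $k$-th derivative of the amplitude has $L^1$ norm
$O(M^{-(3-k)/(2m)})$. Two integrations by parts bound the integral by
\[
 CM^{-3/(2m)}\big(1+M^{-1/(2m)}|l-l'|\big)^{-2}.
\]
Summing over $l,l'$, the squared norm of the group is $O(M^{1-1/m})$. Since
$m\ge2$, the sum over $M\le N$ gives the claim.
\end{proof}

For $|j|>C/h$ we have $v^N_j=V_j$. The Cauchy--Schwarz inequality thus gives the
upper bound in \eqref{rate}.

For the lower bound, take $\ve<1/8$ and put
\[
 \theta=h^{1/(2m)},\qquad\ell=h^{-1/2}=\theta^{-m}.
\]
Fix a Schwartz function $\psi_0\ge0$ with integral one and compactly supported
Fourier transform. Let $n_0$ be a real number with $n_0h$ in the middle third of
$I_\theta$. Define $\sigma$, $\kappa$ and $y$ by
\[
 \sigma=X'(n_0),\qquad\Omega(\kappa)-\sigma\kappa=2\pi\sigma,\qquad
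 y=X(n_0)+(N-1-n_0)\,\Omega'(\kappa).
\]
Both $|\sigma|$ and $|\kappa|$ are comparable to $\theta$.

\begin{lemma}\label{lower}
Uniformly in $n_0$, one has
$\sum_j|v^N_j|\,\psi_0\big((j-y)/\ell\big)\ge c\,\theta\ell$.
\end{lemma}

\begin{proof}
We test \eqref{duh} against $\psi_j=e^{i\kappa j}\psi_0((j-y)/\ell)$. Its spectrum
consists of points $\kappa+s/\ell$ with $s$ bounded. For $l\le N$,
\[
 G(\kappa+s/\ell)^l=G(\kappa)^l\,e^{-il\Omega'(\kappa)s/\ell}\,\big(1+O(\theta)\big)
\]
in the $C^2$ norm with respect to $s$, because
$N(\theta^{2m-1}/\ell+\theta/\ell^2)=O(\theta)$. On this spectrum the symbol of
$\nabla$ is $i\kappa+O(\theta^2)$. Using \eqref{S1} we obtain
\[
 \big\langle G^{N-1-n}\nabla S^n,\psi\big\rangle
 =i\kappa\,G(\kappa)^{N-1-n}e^{-i\kappa X^n}\psi_0(z_n)\sum_jS^n_j
 +\frac{O(\theta^2)}{1+z_n^2},
\]
where $z_n=\big(X^n-X(n_0)-(n-n_0)\Omega'(\kappa)\big)/\ell$. Since $|z_n|$ is
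comparable to $|n-n_0|/\ell$, the remainders add up to $o(\theta\ell)$. So do the
terms with $|n-n_0|>\ell\theta^{-1/4}$. Also
$\langle G^NV,\psi\rangle=O(1)=o(\theta\ell)$.

In the remaining range \eqref{S2} applies, and \eqref{flat} gives
$X^n=X(n_0)+\sigma(n-n_0)+O(\theta^{1/2-\ve})$. Split $\cos2\pi X^n$ into two
exponentials. By the choice of $\kappa$, the terms containing $e^{-2\pi iX^n}$ have
constant phase, up to $o(1)$. Their sum has modulus
\[
 \big(1+o(1)\big)\,\frac{\eta|\kappa|\ell}{2\lambda}\,|G(\kappa)|^{N-n_0}
 \ \ge\ c\,\theta\ell,
\]
since $N\theta^{2m}\le T$. The terms containing $e^{2\pi iX^n}$ oscillate with
frequency $4\pi\sigma$. Since $|\sigma|\ell\to\infty$, summation by parts shows that
their sum is $o(\theta\ell)$.
\end{proof}

As $h\to0$, we have $hy\to x_0$ uniformly in $n_0$. By Lemma \ref{upper} and the
decay of $\psi_0$, the sum in Lemma \ref{lower} can be restricted to those $j$ for
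which $hj$ lies in a fixed neighborhood of $x_0$. This proves the bound in the
maximum norm. Moreover $y$ depends continuously on $n_0$, and
$y=\lambda(N-n_0)+O(\theta/h)$. So $y$ sweeps an interval of length at least
$c\,\theta^{2\ve}/h$. Integrating in $y$ gives $h\sum|v^N_j|\ge c\,\theta^{1+2\ve}$
on the same neighborhood. Theorem \ref{T1} is proved.

\section{Resonant growth}\label{growth}
We turn to Theorem \ref{T2}. In this section
\[
 \theta=h^{3/10},\qquad\ve=\frac1{200m},\qquad\xi_0=\theta^{1-\ve},\qquad
 \tau=\big\lceil\theta^{-2-1/20}\big\rceil,\qquad n_*=n_\theta-2\tau .
\]
We consider times $n\le n_*+\tau$ and points $|j|\le C/h$. By finite propagation,
coefficients may be changed outside this set. By \eqref{flat}, on any interval of
length $O(\tau)$ in this range,
\begin{equation}\label{linear}
 X\hbox{ differs from each of its tangent lines by }
 O(h\theta^{1-\ve}\tau^2)=O(\theta^{1/5}).
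\end{equation}
Put $X_*=X(n_*)$, $\sigma=X'(n_*)$ and $\kappa=2\pi\sigma/(\lambda-\sigma)$. Again
$|\sigma|$ and $|\kappa|$ are comparable to $\theta$. Finally, define $\varpi>0$ by
\[
 \varpi(y)^2=(1+|y|)^{-2}+\xi_0(1+\xi_0|y|)^{-2},\qquad
 \hbox{so that}\quad\|\varpi\|_{L^2}=2 .
\]

\subsection{The emitted wave}
\begin{lemma}\label{pump}
Write $y=j-X^n$. For $y\le0$ one has $|v^n_j|\le Ce^{-c|y|}$. There is a grid
function $\tilde v$, vanishing for $y\le-2/\theta$, such that
\begin{gather}
 |v-\tilde v|\le C\bar g\,\varpi(y)^2,\qquad
 |\nabla^k\tilde v|\le C\xi_0^{k+1}\quad(k\le2),\qquad
 |\Delta\nabla\tilde v|\le C\xi_0^3,\label{p1}\\
 |\Delta\tilde v+\lambda\nabla\tilde v|\le C\xi_0^3+C\xi_0^2(1+\xi_0|y|)^{-2}.
 \label{p2}
\end{gather}
The first constant in \eqref{p1} does not depend on $g$. For $|n-n_*|\le\tau$ and
$1/\theta\le y\le O(\tau)$,
\begin{equation}\label{p3}
 \nabla\tilde v=-\frac{\eta\kappa^2}{\lambda-\sigma}\cos\Phi+O(\theta^{2+1/10}),
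 \qquad\Phi=\kappa(j-\lambda n)+\hbox{\rm const}.
\end{equation}
\end{lemma}

\begin{proof}
For a small fixed $c>0$ we have $\sup_\xi|G(\xi-ic)|\le e^{-3\lambda c/4}$. By
\eqref{veq} and \eqref{S1}, $e^{-cy}v^n$ is then bounded in $\ell^2$. This is the
first claim.

Let $\Pi$ be a smooth even Fourier cutoff at scale $\xi_0$, equal to $1$ for
$|\xi|\le\xi_0$ and to $0$ for $|\xi|\ge2\xi_0$. We write $\Pi(\cdot)$ for its kernel
on $\R$. Put $\tilde v=\chi(\theta y+2)\,\Pi v$. The first claim, Lemma \ref{upper}
and the decay of the kernel give $\tilde v=\Pi v+O(h^{10})$. So it suffices to prove
the estimates for $\Pi v$.

By \eqref{veq}, $(1-G)v=-\nabla S-\Delta v$. Iterating this identity $k_0$ times,
\[
 (1-\Pi)v=-\sum_{k<k_0}(G-1)^{-k}m_0(1-\Pi)\Delta^kS
 +(G-1)^{-k_0}(1-\Pi)\Delta^{k_0}v .
\]
The kernel of $m_0(1-\Pi)$ is $O(\varpi^2)$. Since $|G-1|\ge c|\xi|$, the kernel of
the $k$-th operator in the sum is $O(\xi_0^{-k}|\ln\xi_0|\,\varpi^2)$. By
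\eqref{S2}, the terms with $k\ge1$ are $o(1)\varpi^2$. The function $\Delta^{k_0}v$
solves \eqref{veq} with source $\Delta^{k_0}S$ and zero data. Hence the last term is
$O(\theta^{\ve k_0}/h)=O(h^{10})$ for large $k_0$. This proves the first estimate in
\eqref{p1}.

For $l\le T/h$ we have $l\xi_0^4=O(\theta^{1/2})$. By \eqref{amp}, the kernel of
$\nabla^k\Pi G^l$ at a point $d$ is
\[
 \Pi^{(k)}(d-\lambda l)+O(\theta^{1/2})\,\xi_0^{k+1}
 \big(1+\xi_0|d-\lambda l|\big)^{-2}.
\]
Inserting this in Duhamel's formula gives $|\nabla^k\Pi v|\le C\xi_0^{k+1}$. The
bounds on time differences follow from $\Delta\Pi v=(G-1)\Pi v-\Pi\nabla S$. In the
region of \eqref{p3} the contribution of $V$ is negligible, and \eqref{S2} yields
\[
 (\nabla\Pi v^n)_j=-\eta\sum_{n'<n}\cos(2\pi X^{n'})\,
 \Pi''\big(j-X^{n'}-\lambda(n-n')\big)+O(\theta^{1/2}\xi_0^2).
\]
By \eqref{linear}, we may replace $X^{n'}$ with $X_*+\sigma(n'-n_*)$, at a cost
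$O(\theta^{1/5}\xi_0^2)$. Since $y\ge1/\theta$, we may then extend the sum to all
$n'\in\Z$. The summand is band limited, so by Poisson's formula the sum equals the
corresponding integral. As $|\kappa|\le\xi_0$, the result is
\[
 \frac{\eta\kappa^2}{\lambda-\sigma}
 \cos\Big(\kappa\big(j-X_*-\lambda(n-n_*)\big)-2\pi X_*\Big),
\]
which proves \eqref{p3}.
\end{proof}

\subsection{Reduction of the last two equations}
The flux in \eqref{ab} is $M(v)(a,b)^T$, with $M(v)$ symmetric. Let $O(v)$ be the
rotation near the identity which diagonalizes $M(v)$. Then
\[
 O(v)=\mathrm{Id}+\frac v{2\Lambda}J_0+O(v^2),\qquad
 J_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
 \qquad\hbox{We also put}\quad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Define the new unknown $z$ and the free operator $\cP$ by
\[
 z=\operatorname{diag}\Big(1,\sqrt{\tfrac{\Lambda+\lambda}{\Lambda-\lambda}}\Big)\,
 O(\tilde v)^T\binom ab,\qquad
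 (\cP z)^n=z^{n+1}-\operatorname{diag}(G_\Lambda,G_{-\Lambda})\,z^n .
\]
Below, a bound on a difference operator means a pointwise bound on its coefficients.
All stencils are bounded.

\begin{lemma}\label{normal}
The scheme for \eqref{ab} takes the form
\begin{equation}\label{zeq}
 \cP z=E_0z+\nabla E_1z+\nabla E_2z ,
\end{equation}
where $|E_1|\le C\xi_0^2$, $|E_2|\le C\bar g\,\varpi(y)^2$, and
\[
 E_0=-\frac{\sqrt{\Lambda^2-\lambda^2}}{2\Lambda}\,(\nabla\tilde v)\,J
 +O\Big(\xi_0^3+\xi_0^2(1+\xi_0|y|)^{-2}\Big).
\]
For $y\le-3/\theta$, all three operators are $O(e^{-c|y|})$.
\end{lemma}

\begin{proof}
The stage values of $v$ equal $\tilde v^n+O(\xi_0^2)+O(\bar g\varpi^2)$. Since the
scheme is conservative, one step equals $R(-DM(\tilde v^n)-H)$ plus terms of the form
$\nabla E_1+\nabla E_2$. Moving the rotation across $\nabla$ in these terms produces
errors which are allowed in $E_0$.

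Let $O_n=O(\tilde v^n)$, and consider
\[
 E=O_{n+1}^T\,R\big(-DM(\tilde v^n)-H\big)\,O_n
 -\operatorname{diag}(G_\Lambda,G_{-\Lambda}).
\]
If $\tilde v$ were constant, $E$ would be $O(\tilde v^2)$. Hence $E=O(\xi_0^2)$ by
\eqref{p1}--\eqref{p2}. We can write $E=E'+\nabla E''$, where $E''=O(\xi_0^2)$ and
$E'$ is multiplication by the column sums of $E$. These sums are found by applying
the transpose of $E$ to constants:
\[
 (E')^T=O_n^T\,R(MD-H)\,O_{n+1}-\mathrm{Id}
 =\frac{J_0\,\Delta\tilde v+M(0)J_0\,\nabla\tilde v}{2\Lambda}+O(\xi_0^3).
\]
By \eqref{p2}, up to admissible errors,
\[
 E'=\frac{\nabla\tilde v}{2\Lambda}\,J_0\big(\lambda-M(0)\big)
 =-\frac{\nabla\tilde v}{2\Lambda}
 \begin{pmatrix}0&\Lambda+\lambda\\ \Lambda-\lambda&0\end{pmatrix}.
\]
The diagonal factor in the definition of $z$ makes this matrix symmetric. The last
statement follows from Lemma \ref{pump}.
\end{proof}

\subsection{Weighted estimates}
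For $0<\rho\le\theta$ put $\|z\|^2=\sum_{n,j\in\Z}e^{-2\rho n}|z^n_j|^2$. Let $\cG$
be the causal inverse of $\cP$. In this norm it is the Fourier multiplier with
entries $1/p_\pm$, where
$p_\pm(\omega,\xi)=e^{\rho+i\omega}-G_{\pm\Lambda}(\xi)$. The next lemma is a local
smoothing estimate in the sense of Kato \cite{Kato}.

\begin{lemma}\label{free}
Let $w$ be a positive function on $\R$ with $\|w\|_{L^2}\le C$, whose values at
points at distance at most $1$ are uniformly comparable. Let it act by
multiplication by $w(j-sn-x)$, where $s=O(\theta)$ and $x\in\R$. Then
\begin{gather*}
 \|\cG\|\le\rho^{-1},\qquad\|\cG\nabla\|\le C\rho^{-1+\frac1{2m}},\qquad
 \|w\cG\|+\|\cG w\|\le C\rho^{-\frac12},\\
 \|\cG\nabla w\|\le C\rho^{-\frac12+\frac1{2m}},\qquad\|w\cG\nabla w\|\le C .
\end{gather*}
\end{lemma}

\begin{proof}
The first two bounds follow from $|p_\pm|\ge\rho+c\,\xi^{2m}$. The function $w$ is
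dominated by a multiple of its convolution with the Fej\'er kernel. So we may assume
that $\hat w$ is supported in $[-1,1]$. By the Cauchy--Schwarz inequality, any
multiplier $\mathfrak m$ then satisfies
\[
 \|w\,\mathfrak m\|^2\le C\sup_{\omega,\xi}\int_{-1}^1
 |\mathfrak m(\omega-st,\xi+t)|^2\,dt .
\]
Away from $\xi=0$ we have $|p_\pm|\ge c$. Near $\xi=0$, the difference of the
arguments of $e^{i\omega}$ and $G_{\pm\Lambda}$ has derivative close to $\pm\Lambda$
along each segment of integration. Hence there is a point $\xi'$ such that, on this
part of the segment,
\[
 |p_\pm|\ge c\big(\rho+|\xi'|^{2m}+|\xi-\xi'|\big).
\]
Using $|\xi|\le|\xi'|+|\xi-\xi'|$, we find
\[
 \int\frac{dt}{|p_\pm|^2}\le\frac C\rho,\qquad
 \int\frac{\xi^2\,dt}{|p_\pm|^2}\le C\rho^{-1+\frac1m},\qquad
 \int\frac{|\xi|\,dt}{|p_\pm|}\le C .
\]
These give the other bounds by duality. For the last one, we split $\cG\nabla$ into
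two factors of equal modulus.
\end{proof}

Suppose that $e$ has finite norm and solves
$\cP e=(E_0+\nabla E_1+\nabla E_2)e+F$ on $\Z^2$. Suppose also that
$|E_0|+|E_1|\le C\xi_0^2$ and $|E_2|\le C\bar g\varpi^2$, with $\varpi$ centered on a
straight line of slope $O(\theta)$. Lemma \ref{free} gives
\[
 \|\varpi e\|\le C\xi_0^2\rho^{-\frac12}\|e\|+C\bar g\,\|\varpi e\|+\|\varpi\cG F\| .
\]
We require $C\bar g\le1/2$ for the middle constant. This is the smallness condition
announced after \eqref{Y}. Using the lemma again,
\begin{equation}\label{master}
 \|e-\cG E_0e-\cG F\|\le C\xi_0^2\rho^{-1+\frac1{2m}}\|e\|
 +C\rho^{-\frac12+\frac1{2m}}\|\varpi\cG F\| .
\end{equation}

As a first application, take $\rho=C_1\xi_0^2$ with $C_1$ large. Then \eqref{master}
gives $\|e\|\le C\|F\|/\rho$. Consider \eqref{zeq} on a time interval of length at
most $1/\rho$, where \eqref{linear} applies. Set the coefficients equal to zero
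outside it, and let $F$ carry the initial value. We find that the solution operator
on such an interval has $\ell^2$ norm at most $C/\rho\le1/h$. Therefore, for
$0\le n'\le n\le n_*+\tau$, every solution of \eqref{zeq} satisfies
\begin{equation}\label{crude}
 \|z^n\|_{\ell^2}\le h^{-1}\exp\big(\theta^{2-3\ve}(n-n')\big)\,\|z^{n'}\|_{\ell^2}.
\end{equation}

From now on we count time from $n_*$, so the computation starts at $n=-n_*$. We put
$y=j-X_*-\sigma n$ and
\begin{gather*}
 \Gamma=\frac{\eta\kappa^2\sqrt{\Lambda^2-\lambda^2}}{4\Lambda(\lambda-\sigma)},
 \qquad\zeta=\chi(\theta^{3/2}y),\qquad\cV=2\Gamma\zeta\cos\Phi\;J,\\
 \xi_1=\frac{\kappa(\lambda+\Lambda)}{2\Lambda},\qquad
 \xi_2=\frac{\kappa(\lambda-\Lambda)}{2\Lambda}.
\end{gather*}
Thus $\Gamma$ is comparable to $\theta^2$. By \eqref{p3} and Lemma \ref{normal}, for
$|n|\le\tau$ and $|y|\le O(\tau)$,
\begin{equation}\label{E0}
 E_0=\cV+O(\theta^{2+1/10})+O\big(\xi_0^2(1+\theta^{3/2}|y|)^{-2}\big).
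\end{equation}
Fix $\nu\in\,]0,1[$ and take $\rho=(1+\nu)\Gamma$. Constants may now depend on $\nu$.

\begin{lemma}\label{neumann}
For small $h$, the series $\sum_k(\cG\cV)^k$ converges, with norm bounded
independently of $h$.
\end{lemma}

\begin{proof}
Since $\|\cG\|\,\|\cV\|\le2$, it suffices to show that
\[
 \big\|\,|\cG|^{1/2}\,\cV\,|\cG|^{1/2}\big\|\le\Gamma/\rho+o(1).
\]
We make two changes, each of which alters this operator by $o(1)$. First, we convolve
$\zeta$, as a function of $y$, with a Fej\'er kernel of bandwidth $\theta^{5/4}$. Its
values remain in $[0,1]$. Second, we restrict the multipliers $|p_\pm|^{-1/2}$ to the
sets $\mathcal N_\pm=\{|p_\pm|\le\theta^{5/4}\}$. On these sets $\xi=o(1)$ and
$\omega=-\Omega_\pm(\xi)+O(\theta^{5/4})$, where
$\Omega_\pm=-\arg G_{\pm\Lambda}=\pm\Lambda\xi+O(\xi^4)$.

Multiplication by $\zeta e^{i\Phi}$ shifts $(\omega,\xi)$ by
$(-\lambda\kappa,\kappa)+O(\theta^{5/4})$. It can send a point of $\mathcal N_-$ into
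$\mathcal N_+$ only if
\[
 \Omega_+(\xi+\kappa)-\Omega_-(\xi)=\lambda\kappa+O(\theta^{5/4}).
\]
The left side has derivative $2\Lambda+o(1)$. So the incoming wave number is
$\xi_2+O(\theta^{5/4})$ and the outgoing one is $\xi_1+O(\theta^{5/4})$. For
$\zeta e^{-i\Phi}$ both signs are reversed. Since $|\xi_1|,|\xi_2|\ge c\,\theta$, the
two terms of $2\cos\Phi$ act on orthogonal subspaces and have orthogonal ranges. Each
contributes an operator of norm at most $\Gamma/\rho$, and so their sum has the same
bound. The other off-diagonal block is the adjoint of this one.
\end{proof}

\subsection{An amplified wave packet}
The equations for $(a,b)$ are linear with real coefficients, so we may use complex
data. Put $\Phi_1=\xi_1(j-\Lambda n)$ and $\Phi_2=\Phi_1-\Phi$. Then
$\Phi_2=\xi_2(j+\Lambda n)+\hbox{const}$. Let $Y=j-X_*-\Lambda n$. At the initial time
$n=-n_*$ we prescribe
\begin{equation}\label{seed}
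 a=e^{i\Phi_1}e^{-\Gamma^2Y^2},\qquad b=0 .
\end{equation}
Let $z_f=(a_f,0)$ be the solution of $\cP z_f=0$ with these data. We claim that, for
$O(1/h)$ steps,
\begin{equation}\label{packet}
 \big|a_f-e^{i\Phi_1}e^{-\Gamma^2Y^2}\big|\le C\theta^{1/2}\mathcal E(Y),\qquad
 \mathcal E(Y)=\exp\big(-\min\{\Gamma^2Y^2,\ \theta|Y|/2\}\big).
\end{equation}
To see this, write the data as a Fourier integral over $\R$. Shift the contour to
$\operatorname{Im}\xi=s=\sgn Y\cdot\min\{2\Gamma^2|Y|,\theta\}$. After $l$ steps the
integrand contains the factor $(G_\Lambda(\xi)e^{i\Lambda\xi})^l$. For
$|\re\xi|\le\xi_0$ this is $1+O(\theta^{1/2})$. Elsewhere it is at most
$\exp(Cl|s|\min\{|\xi|^3,1\})$, by \eqref{amp} and (D). This is absorbed by the
Gaussian factor $\exp(-(\re\xi-\xi_1)^2/4\Gamma^2)$, and \eqref{packet} follows.

Let $z$ be the solution of \eqref{zeq} corresponding to \eqref{seed}, and put
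$e=z-z_f$. At time $n=-d\le-\tau$, the packet is at distance at least $\Lambda d/2$ to
the left of the layer. By \eqref{packet} and the last statement of Lemma \ref{normal},
the source $(E_0+\nabla E_1+\nabla E_2)z_f$ has $\ell^2$ norm at most
$Ch^{-1}\mathcal E(\Lambda d/4)$. The same bound holds for the initial value of $e$.
Hence \eqref{crude} gives
\begin{equation}\label{early}
 \|e^{-\tau}\|_{\ell^2}\le Ch^{-2}\sum_{d\ge\tau}\exp(\theta^{2-3\ve}d)\,
 \mathcal E(\Lambda d/4)\le\exp(-c\,\theta^{-1/10}),
\end{equation}
where $e^{-\tau}$ is the value of $e$ at time $-\tau$. This remains negligible after
multiplication by the weight $\exp(\rho\tau)=\exp(O(\theta^{-1/20}))$.

For $|n|>\tau$ or $|y|>C_2\tau$, replace $(E_0,E_1,E_2)$ with $(\cV,0,0)$. Keep the
value of $e$ at time $-\tau$, and set $e=0$ before that time. If $C_2$ is large, the
solution is unchanged for $|n|,|y|\le\tau$. By Lemma \ref{neumann}, $e$ has finite
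norm. It solves the equation preceding \eqref{master}, with
$F=(E_0+\nabla E_1+\nabla E_2)z_f$ up to negligible terms. In $F$ we may replace $z_f$
with $z_f'=\mathbf 1_{y\ge-4/\theta}\,z_f$, again with a negligible error. By
\eqref{packet},
\[
 \|z_f'\|\le C/\Gamma,\qquad\|\varpi z_f'\|\le C\Gamma^{-1/2}.
\]
By \eqref{E0} and Lemma \ref{free},
\[
 \|\cG(E_0-\cV)\|\le C\theta^{1/10}+C\xi_0^2\,\theta^{-3/4}\rho^{-1/2}\le C\theta^{1/10}.
\]
The same lemma gives
\[
 \|\cG\nabla(E_1+E_2)z_f'\|\le C\theta^{1/m-2\ve}/\Gamma,\qquad
 \|\varpi\cG F\|\le C\theta^{-2\ve}\Gamma^{-1/2}.
\]
Inserting these bounds in \eqref{master}, we conclude that
\begin{equation}\label{reduced}
 \big\|(1-\cG\cV)e-\cG\cV z_f\big\|\le C\theta^\ve\big(\|e\|+1/\Gamma\big).
\end{equation}

Next we solve this equation approximately. In the variables $t=\Gamma n$ and
$x=\Gamma(j-X_*)$, consider the envelope equations
\begin{equation}\label{env}
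 A_t+\Lambda A_x=\zeta B,\qquad B_t-\Lambda B_x=\zeta A,
\end{equation}
with the incoming wave $A_0=e^{-(x-\Lambda t)^2}$, $B_0=0$. The Duhamel series for
$(A-A_0,B)$ converges in $L^2(e^{-2(1+\nu)t}dt\,dx)$, since the free solution operator
has norm $1/(1+\nu)$ in this space. Its terms are nonnegative, so $A\ge A_0$ and
$B\ge0$. The derivatives of $\zeta$ of order $k$ are $O(\theta^{-k/2})$. Differentiating
\eqref{env}, we see that those of $(A-A_0,B)$ obey the same bound in the weighted norm.
Put
\[
 \tilde e=\big((A-A_0)e^{i\Phi_1},\ Be^{i\Phi_2}\big).
\]

\begin{lemma}\label{approx}
One has $\|e-\tilde e\|\le C\theta^\ve/\Gamma$.
\end{lemma}

\begin{proof}
Sampling on a grid of mesh $\Gamma$ gives $\|\tilde e\|\le C/\Gamma$. By Taylor's
formula, \eqref{amp} and \eqref{env},
\[
 \cP\tilde e=\Gamma\zeta\big(Be^{i\Phi_1},Ae^{i\Phi_2}\big)+O(\theta^{1/2}).
\]
Here and below the error is measured in $\|\cdot\|$. Indeed, the neglected terms are
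$\theta^4$ times the envelopes, $\theta\Gamma$ times their first derivatives, and
$\Gamma^2$ times their second derivatives. By \eqref{packet},
\[
 \cV(z_f+\tilde e)-\cP\tilde e
 =\Gamma\zeta\big(Be^{i(\Phi_1-2\Phi)},Ae^{i(\Phi_2+2\Phi)}\big)+O(\theta^{1/2}).
\]
Since $\lambda\ne\pm\Lambda$, the symbols of the two components of $\cP$ have modulus
comparable to $\theta$ at these two phases. Dividing the two components on the right by
these values, we obtain a function $e'$ with $\|e'\|\le C/\theta\le C\theta/\Gamma$. By
Taylor's formula again, the right side equals $\cP e'+O(\theta^{1/2})$. Applying $\cG$,
\[
 \big\|(1-\cG\cV)\tilde e-\cG\cV z_f\big\|\le C\theta^{1/2}/\Gamma .
\]
Compare with \eqref{reduced} and use Lemma \ref{neumann}.
\end{proof}

It remains to show that the envelope grows. For $0\le t\le\ln^2\theta$ we have $\zeta=1$
on $x\ge1$. Let $k=(\sin\nu)/\Lambda$ and $\ell=(\pi-\nu)/k$, and define
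\[
 \mathcal I(t)=\int_0^\ell\Big[A(t,1+x)\sin k(\ell-x)+B(t,1+x)\sin kx\Big]\,dx .
\]
We differentiate, use \eqref{env} and integrate by parts. The boundary terms are
nonnegative, and we get $\dot{\mathcal I}\ge(\cos\nu)\,\mathcal I$. Moreover
$\mathcal I(0)\ge c>0$, since $A\ge A_0$. Take
\[
 t_1=\frac{\ve}{4\nu}\,|\ln\theta| .
\]
Then $t_1/\Gamma=o(\tau)$. On the rectangle $[t_1,t_1+1]\times[1,1+\ell]$, the $L^2$ norm
of $(A,B)$ is at least $c\exp(t_1\cos\nu)$. By Lemma \ref{approx} and \eqref{packet}, it
differs from $\Gamma$ times the $\ell^2$ norm of $z$ on the rectangle by at most
$C\theta^\ve\exp((1+\nu)t_1)$. Since $1+\nu-\cos\nu\le2\nu$, the relative error is
$O(\theta^{\ve/2})$. Consequently, at some grid point of the rectangle,
\[
 |a|+|b|\ \ge\ c\exp(t_1/2)\ =\ c\,\theta^{-\ve/(8\nu)}.
\]

As $h\to0$, this point tends to $(t_0,0)$ in the original variables. Since $\nu$ is
arbitrary, the norm of $(a_h,b_h)$ in $L^1([0,T]\times[-1,1])$ exceeds every fixed power
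of $1/h$. On the other hand, the data \eqref{seed} are samples of a function each of whose
Schwartz seminorms is bounded by a power of $1/h$. The same two statements hold for the
real or the imaginary part. Hence, for each integer $M$, the continuous seminorms
\[
 (a_0,b_0)\longmapsto h_k^M\,\big\|(a_{h_k},b_{h_k})\big\|_{L^1([0,T]\times[-1,1])}
\]
are not equicontinuous on the Schwartz space. By the Banach--Steinhaus theorem they are
unbounded at each point of a dense $G_\delta$ set. Taking the intersection over $M$ proves
Theorem \ref{T2}.

\section{Concluding remarks}\label{remarks}
We close with some comments on what the examples do and do not show.

\medskip\noindent{\bf 1.} The failure does not come from a poor approximation of the
shock. The shock is admissible, its scalar layer is exponentially stable, and $u_h$
converges at first order. The other characteristic speeds are nonzero and strictly inside
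the range where the scheme is dissipative. Moreover \eqref{uv} has the entropy
$u^2+(v-k(u))^2$, with $k'=g'/(f'-\lambda)$ and $k(0)=0$, which is strictly convex near the
origin.

\medskip\noindent{\bf 2.} The slow convergence is typical among the systems \eqref{uv} with
this $f$. The proof of Theorem \ref{T1} applies also with $v^0=0$, and then $v_h-v$ depends
linearly on $g$. Let $g_0$ be any smooth function. If the error in $v$ were
$o(h^{1/(2m)+\ve})$ for two different fluxes $g_0+sg$, subtraction would contradict
\eqref{rate}. So this can happen for at most one $s\in\R$.

\medskip\noindent{\bf 3.} Our flux $f$ is convex but not uniformly convex. Its special form
was used only in Lemma \ref{cont} and in \eqref{outer}. For a general flux, \eqref{outer} is
Strang's expansion \cite{Strang}, the required linear stability being the Lax--Nirenberg
theorem \cite{LN}. One can therefore take $f=u^2/2$ whenever the Burgers profile of order
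$2\mu$ has the properties of $P$ listed in Lemma \ref{cont}. This is a hypothesis of the
same kind as in \cite{M02}. For existence and linear stability of that profile when $\mu=2$,
see \cite{KH}, \cite{Eng}.

\medskip\noindent{\bf 4.} The theorems concern schemes with linear stencils. They make no
claim about limiters or nonlinear weights, or about a particular physical system such as gas
dynamics. Theorem \ref{T2} uses the fact that $(a,b)$ does not act back on $v$. It does not
decide whether divergence can occur for systems with a convex entropy.

\section{Appendix}
\paragraph{A profile for a piecewise linear flux.}
We begin the proof of Lemma \ref{cont} with the flux $f_0(u)=|u|-1$. For $0\le l<\mu$ put
\[
 \phi_l=\frac{(2l-\mu+1)\pi}{2\mu-1}\in\Big]-\frac\pi2,\frac\pi2\Big[\,,\qquad
 c_l=\prod_{l'\ne l}\big(1-e^{2i(\phi_l-\phi_{l'})}\big)^{-1},
\]
and let $y(x)=\sum_lc_l\exp(-xe^{i\phi_l})$. Then $y^{(2\mu-1)}=(-1)^\mu y$. The $c_l$ are
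the Lagrange weights for evaluation at $0$, with nodes $e^{2i\phi_l}$. So $y(0)=1$, and
$y^{(2k)}(0)=0$ for $1\le k<\mu$. For $0<|\phi|<\pi$, the argument of $(1-e^{2i\phi})^{-1}$
is $\frac\pi2\sgn\phi-\phi$. Summing over $l'$ gives $\arg c_l=-\phi_l/2$. Hence
\[
 y(x)=\sum_l|c_l|\,e^{-x\cos\phi_l}\cos\big(\tfrac12\phi_l+x\sin\phi_l\big).
\]
Set $p_l=|c_l|\cos(\phi_l/2)>0$. The relations $y(0)=1$ and $y''(0)=0$ read $\sum p_l=1$ and
$\sum p_l\cos\phi_l=1/2$. We also find $y'(0)=-\sum p_l=-1$.

We claim that $y(x)<1$ for $x>0$. For $x\le3\pi/2$ the $l$-th term is less than $p_l$, because
$x\sin|\phi_l|<2\pi-|\phi_l|$. For larger $x$, the convexity of the exponential gives
\[
 y(x)\le\sqrt2\,\sum_lp_l\,e^{-x\cos\phi_l}\le\frac{1+e^{-x}}{\sqrt2}<1 .
\]
The odd extension $P_0$ of $y-1$ therefore vanishes only at $0$. It is of class $C^{2\mu-1}$,
has $P_0'(0)=-1$, and solves $(-1)^{\mu+1}P_0^{(2\mu-1)}=f_0(P_0)$.

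\paragraph{Smoothing and stability.}
Consider $L_0w=(\sgn x)\,w'-(-\partial_x^2)^\mu w$ as a map from $H^{2\mu}$ to $L^2$, both
with the weight $\cosh\alpha_0x$, where $\alpha_0$ is small. The computation leading to
\eqref{garding} shows that $-L_0$ is coercive up to a compact term. So $L_0$ is Fredholm of
index zero. It is injective, because
\[
 \re\int\bar w\,L_0w=-|w(0)|^2-\|\partial_x^\mu w\|_{L^2}^2 .
\]
Hence it is invertible. It also preserves parity.

For small $r>0$, let $f_r$ be smooth, even and convex, constant near $0$, and equal to $f_0$
for $|u|\ge r$. The function $P=P_0+w'$ is a profile for $f_r$ provided that
\[
 L_0w=f_r(P_0+w')-f_0(P_0)-f_0'(P_0)\,w' .
\]
If $\|w'\|_\infty\le r$, the right side is $O(r)$ and is supported in $\{|P_0|\le2r\}$, an
interval of length $O(r)$. Its weighted $L^2$ norm is thus $O(r^{3/2})$, and its Lipschitz
constant with respect to $w$ is $O(r^{1/2})$. The contraction principle gives an even solution
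with norm $O(r^{3/2})$ in weighted $H^{2\mu}$, hence in $C^2$. So $P$ is odd and smooth, and
converges exponentially at infinity. We have $P'<0$ on a fixed neighborhood of $0$, and
$-P\sgn x>r$ outside it. It follows that $f_r'(P)$ is nonincreasing.

Put $f_*=f_r-f_r(0)$. Every solution $w\in H^\mu$ of \eqref{eig} satisfies
\[
 \re s\,\|w\|_{L^2}^2+\|\partial_x^\mu w\|_{L^2}^2
 =\frac12\int\big(f_*'(P)\big)'\,|w|^2\,dx\le0 .
\]
For $\re s\ge0$ this forces $w=0$. Lemma \ref{cont} is proved.

\begin{thebibliography}{99}\small
\bibitem{AR} M.~Arora and P.~L.~Roe, On postshock oscillations due to shock capturing
schemes in unsteady flows, {\em J. Comput. Phys.} 130 (1997).
\bibitem{BB} S.~Bianchini and A.~Bressan, Vanishing viscosity solutions of nonlinear
hyperbolic systems, {\em Ann. of Math.} 161 (2005).
\bibitem{BJB} A.~Bressan, H.~K.~Jenssen and P.~Baiti, An instability of the Godunov scheme,
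{\em Comm. Pure Appl. Math.} 59 (2006); arXiv:math/0502125.
\bibitem{CC} J.~Casper and M.~H.~Carpenter, Computational considerations for the simulation
of shock-induced sound, {\em SIAM J. Sci. Comput.} 19 (1998).
\bibitem{Coe} L.~Coeuret, Linear stability of discrete shock profiles for systems of
conservation laws, arXiv:2311.02507.
\bibitem{CF} J.-F.~Coulombel and G.~Faye, Nonlinear orbital stability of stationary shock
profiles for the Lax--Wendroff scheme, arXiv:2411.13094.
\bibitem{EK} G.~Efraimsson and G.~Kreiss, A remark on numerical errors downstream of slightly
viscous shocks, {\em SIAM J. Numer. Anal.} 36 (1999).
\bibitem{Eng} S.~Engelberg, An analytical proof of the linear stability of the viscous shock
profile of the Burgers equation with fourth-order viscosity, {\em SIAM J. Math. Anal.} 30 (1999).
\bibitem{ES} B.~Engquist and B.~Sj\"ogreen, The convergence rate of finite difference schemes
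in the presence of shocks, {\em SIAM J. Numer. Anal.} 35 (1998).
\bibitem{Good} J.~Goodman, Nonlinear asymptotic stability of viscous shock profiles for
conservation laws, {\em Arch. Rational Mech. Anal.} 95 (1986).
\bibitem{JMR} J.-L.~Joly, G.~M\'etivier and J.~Rauch, A nonlinear instability for $3\times3$
systems of conservation laws, {\em Comm. Math. Phys.} 162 (1994).
\bibitem{Kato} T.~Kato, Wave operators and similarity for some non-selfadjoint operators,
{\em Math. Ann.} 162 (1966).
\bibitem{KH} N.~Kopell and L.~N.~Howard, Bifurcations and trajectories joining critical points,
{\em Adv. Math.} 18 (1975).
\bibitem{LN} P.~D.~Lax and L.~Nirenberg, On stability for difference schemes: a sharp form of
G\aa rding's inequality, {\em Comm. Pure Appl. Math.} 19 (1966).
\bibitem{LX} J.-G.~Liu and Z.~Xin, Nonlinear stability of discrete shocks for systems of
conservation laws, {\em Arch. Rational Mech. Anal.} 125 (1993).
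\bibitem{LY} T.-P.~Liu and S.-H.~Yu, Continuum shock profiles for discrete conservation laws
I, II, {\em Comm. Pure Appl. Math.} 52 (1999).
\bibitem{MR} A.~Majda and R.~Rosales, Resonantly interacting weakly nonlinear hyperbolic waves
I, {\em Stud. Appl. Math.} 71 (1984).
\bibitem{M84} D.~Michelson, Discrete shocks for difference approximations to systems of
conservation laws, {\em Adv. in Appl. Math.} 5 (1984).
\bibitem{M02} D.~Michelson, Stability of discrete shocks for difference approximations to
systems of conservation laws, {\em SIAM J. Numer. Anal.} 40 (2002).
\bibitem{Rob} T.~W.~Roberts, The behavior of flux difference splitting schemes near slowly
moving shock waves, {\em J. Comput. Phys.} 90 (1990).
\bibitem{Serre} D.~Serre, Remarks about the discrete profiles of shock waves,
{\em Mat. Contemp.} 11 (1996).
\bibitem{Strang} G.~Strang, Accurate partial difference methods II: non-linear problems,
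{\em Numer. Math.} 6 (1964).
\end{thebibliography}

\end{document}
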